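\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{step}{Step}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ku}{K^\times}
\newcommand{\ws}{{\mathcal W}_{K,s}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Rationality of Four-Valued Weil Spectra]{A Short Proof of the Rationality of Four-Valued Weil Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi$ be the canonical additive character of a finite field $K$, and let $s$ be a positive integer coprime to $|K^\times|$.
Katz and Wong proved that if the Weil sums $W_u=\sum_{x\in K}\psi(x^s-ux)$ with $u\in K^\times$ take exactly four values, then these values are rational integers, except when $|K|=5$ and $s\equiv 3\pmod 4$.
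We give a short, self-contained proof.
It rests on expanding products of two Weil sums in the orthogonal basis formed by the functions $u\mapsto W_{tu}$.
In the hardest case, one interpolation identity and an averaging argument replace most of the original analysis.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a field with $q$ elements and characteristic $p$, and $s$ is an \emph{invertible exponent over $K$}, meaning a positive integer coprime to $q-1$.
We write $1/s$ for an inverse of $s$ modulo $q-1$.
The map $x\mapsto x^s$ permutes $K$ and satisfies $(-x)^s=-x^s$.
Put $\zeta=e^{2\pi i/p}$ and $\psi(x)=\zeta^{\Tr(x)}$, where $\Tr\colon K\to\F_p$ is the trace.
We study the Weil sums
\[
W_u=\sum_{x\in K}\psi(x^s-ux)\qquad(u\in K).
\]
They lie in $\Z[\zeta]$, the substitution $x\mapsto -x$ shows that they are real, and $W_0=0$.
The family $(W_u)_{u\in\Ku}$ is the \emph{Weil spectrum} for $K$ and $s$, and $\ws=\{W_u:u\in\Ku\}$ is its \emph{value set}.
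The spectrum is called \emph{$v$-valued} if $|\ws|=v$, and \emph{rational} if $\ws\subseteq\Z$.

Weil spectra govern the crosscorrelation of maximal linear sequences, the nonlinearity of power permutations, and the weights of certain cyclic codes; see the survey \cite{Katz-2019}.
Spectra with few values are of special interest, and new four-valued families are still being found \cite{Tekin}.
The rational spectra were characterized in \cite[Theorem 4.2]{Helleseth}.

\begin{theorem}[Helleseth, 1976]\label{helleseth}
The Weil spectrum for $K$ and $s$ is rational exactly when $s\equiv1\pmod{p-1}$.
\end{theorem}

That a small value set can force rationality was shown in \cite[Theorem 1.7]{Katz-2012}, and again by a simpler argument in \cite[Section 9]{AKL}.

\begin{theorem}[Katz, 2012]\label{three}
Every $3$-valued Weil spectrum is rational.
\end{theorem}

Katz and Langevin \cite[Problem 3.6]{Katz-Langevin} asked what happens for four values.
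An irrational example over $\F_5$ is recorded in \cite[Section 1]{AKL}, and Katz and Wong \cite[Theorem 1.5]{KW} proved that there is no other.

\begin{theorem}[Katz--Wong, 2023]\label{main}
Suppose that $s$ is an invertible exponent over a finite field $K$ and that $|\ws|=4$.
Then $\ws\subseteq\Z$, except when $K=\F_5$ and $s\equiv3\pmod4$.
In the exceptional case, $\ws=\{(5\pm\sqrt5)/2,\pm\sqrt5\}$.
\end{theorem}

Our purpose is to give a much shorter proof of Theorem \ref{main} than the one in \cite{KW}, which is the only earlier proof known to us.
We assume no results about Weil sums, and in particular we do not use Theorems \ref{helleseth} and \ref{three}.

The framework is that of Katz and Wong.
They separate cases by the way a generator of $\Gal(\Q(\zeta)/\Q)$ permutes the four values, and they exploit sums of conjugate values and the integrality of triple correlations.
Their argument also uses Gauss sums, the Fourier transform on a group algebra, valuation bounds in $\Q(\zeta)$, and bounds on Weil sums lying in $\Q(\sqrt p)$.
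None of these four tools is needed here.

The main saving is in the case of a transposition, which takes fourteen steps in \cite[Proposition 6.5]{KW}.
It is shown there that one of the two rational values is $0$, that the other is a power of $p$, and that certain coefficients lie in $\{-1,0\}$ (Steps 6, 11, and 13).
We obtain all three facts in a few lines from the interpolation identity \eqref{conic}, by choosing suitable coefficients of its expansion.
Like Katz and Wong, we finish with a fourth moment, but our equations factor and can be solved outright.
Comparing the sum of the coefficients with the sum of their squares, as we do there, is a device from \cite[Section 4]{Katz-2015}.
The other three cases all follow quickly from Lemma \ref{cosets}, which unifies and sharpens moment calculations in \cite[Propositions 6.3 and 6.4]{KW}.

Section \ref{BASIS} constructs an orthonormal basis from the Weil sums and expands products in it.
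Section \ref{GALOIS} describes the Galois action, and Section \ref{CASES} goes through the cycle types and proves Theorem \ref{main}.

\section{An orthonormal basis of Weil sums}\label{BASIS}

The two lemmas of this section are known, and we include direct proofs.
Give the space of functions $\Ku\to\R$ pointwise multiplication and the inner product
\[
\ip{F}{G}=\frac1{q^2}\sum_{u\in\Ku}F(u)G(u).
\]
For $t\in\Ku$, define $f_t(u)=W_{tu}$.
Sums over $t$ or $u$ run through $\Ku$ unless otherwise indicated.
The first lemma restates \cite[Lemmas 2.1(i),(ii) and 5.6]{AKL}.

\begin{lemma}\label{basis}
We have $\sum_u W_u=q$, and the functions $f_t$ form an orthonormal basis.
Consequently, every $F\colon\Ku\to\R$ satisfies
\begin{equation}\label{parseval}
\sum_t\ip{F}{f_t}=\frac1q\sum_uF(u)
\qquad\text{and}\qquad
\sum_t\ip{F}{f_t}^2=\ip FF.
\end{equation}
\end{lemma}

\begin{proof}
Since $W_0=0$, we may include $u=0$ in the sums.
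Orthogonality of additive characters then gives $\sum_uW_u=q\psi(0)=q$ and, for $a,b\in\Ku$,
\[
\sum_uW_{au}W_{bu}
=q\sum_{ax+by=0}\psi(x^s+y^s)
=q\sum_{x\in K}\psi\bigl((1-(a/b)^s)x^s\bigr)
=q^2\delta_{a,b},
\]
where $\delta$ is the Kronecker delta.
So the $f_t$ are $q-1$ orthonormal vectors in a space of dimension $q-1$.
The first identity in \eqref{parseval} holds because $\sum_tf_t$ is the constant function $q$, and the second is Parseval's identity.
\end{proof}

The next lemma comes from the two-factor case of \cite[Proposition 5.13]{KW}.
For $a=1$ the expansion is \cite[Lemma 2.5]{Katz-2015}, which builds on work of Feng \cite{Feng}.

\begin{lemma}\label{product}
Let $a\in\Ku$.
The coefficients $c_t=\ip{f_1f_a}{f_t}$ are integers.
\begin{enumerate}
\item[(i)] If $a=1$, then $c_t\geq0$ for all $t$, and $c_1\geq2$.
\item[(ii)] If $a\neq1$, then $c_t\geq-1$ for all $t$, and $c_1,c_a\geq0$.
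\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\Ku$, we have $W_uW_{au}=\sum_{x,y\in K}\psi(x^s+y^s-u(x+ay))$.
The $q+1$ lines through the origin of $K^2$ cover the origin $q+1$ times and every other point once, so
\[
W_uW_{au}+q=\sum_{(x:y)\in\mathbb P^1(K)}\ \sum_{z\in K}\psi\bigl((x^s+y^s)z^s-u(x+ay)z\bigr).
\]
The only line with $x^s+y^s=0$ is $(1:-1)$, which contributes $q\delta_{a,1}$.
Rescaling $z$ shows that any other line contributes $W_{tu}$, where $t=(x+ay)/(x^s+y^s)^{1/s}$.
Let $n_t$ be the number of lines that give $t$.
Since $W_0=0$ and $\sum_tf_t=q$, we obtain
\[
f_1f_a=\sum_t(n_t+\delta_{a,1}-1)f_t,
\]
so $c_t=n_t+\delta_{a,1}-1$.
Finally, the lines $(1:0)$ and $(0:1)$ give $t=1$ and $t=a$.
\end{proof}

\section{Galois action and coset sums}\label{GALOIS}

Fix a generator $\gamma$ of $\F_p^\times$, and let $\sigma$ be the generator of $\Gal(\Q(\zeta)/\Q)$ with $\sigma(\zeta)=\zeta^\gamma$.
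We shall often use the fact that an element of $\Z[\zeta]$ fixed by $\sigma$ lies in $\Z$.
Put $\lambda=\gamma^{1-1/s}$.
As in \cite[Theorem 2.1(b)]{Katz-2012}, the substitution $y=\gamma^{1/s}x$ gives
\begin{equation}\label{galois}
\sigma(W_u)=\sum_{x\in K}\psi(\gamma x^s-\gamma ux)=W_{\lambda u}.
\end{equation}
Thus $\sigma$ restricts to a permutation $\tau$ of $\ws$.
Let $m$ be the order of $\tau$, so that the spectrum is rational exactly when $m=1$.
We need the following part of \cite[Proposition 2.1]{KW}.

\begin{lemma}\label{order}
The order of $\lambda$ is $m$.
If $m>1$, then $m\leq(p-1)/2$, and so $p\geq5$.
\end{lemma}

\begin{proof}
By \eqref{galois}, $\tau^j$ is the identity exactly when $f_{\lambda^j}=f_1$, and by Lemma \ref{basis} this means $\lambda^j=1$.
If $\lambda\neq1$, then $p$ is odd, so $1/s$ is odd and $\lambda$ is a square in $\F_p^\times$.
\end{proof}

The next observation will be used twice.

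\begin{lemma}\label{valuation}
Suppose that $aq^2+bq(X+Y)+cXY=0$, where $a,b,c,X,Y$ are integers with $0<|X|,|Y|<q$.
Then $p\mid c$.
\end{lemma}

\begin{proof}
Both $X$ and $Y$ have smaller $p$-adic valuation than $q$.
Hence $XY$ has smaller valuation than each of $q^2$, $qX$, and $qY$.
\end{proof}

From now on, \emph{coset} means a coset of the subgroup generated by $\lambda$ in $\Ku$, and the \emph{coset sum} of a coset $H$ is $\omega_H=\sum_{u\in H}W_u$.
Fixed points of $\tau$ count as cycles.

\begin{lemma}\label{cosets}
Suppose that $m>1$ and that $\tau$ has at most two cycles.
Then there are at least two cosets, exactly one coset sum is $q$, and all the others are $0$.
\end{lemma}

\begin{proof}
The number of cosets is $k=(q-1)/m$.
It is prime to $p$, and it is at least $2$ by Lemma \ref{order}.
For $u\in H$, we have $\omega_H=\sum_{i=0}^{m-1}\tau^i(W_u)$ by \eqref{galois}.
This is an integer that depends only on the cycle containing $W_u$.
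So the set of coset sums is $\{X,Y\}$ for some integers $X$ and $Y$, possibly equal.
By Lemma \ref{basis},
\begin{equation}\label{moments}
\sum_H\omega_H=q
\qquad\text{and}\qquad
\sum_H\omega_H^2=\sum_{i=0}^{m-1}\sum_uW_uW_{\lambda^iu}=q^2,
\end{equation}
and therefore
\[
0=\sum_H(\omega_H-X)(\omega_H-Y)=q^2-q(X+Y)+kXY.
\]
If $|X|,|Y|<q$, then Lemma \ref{valuation} forces $XY=0$, so $X+Y=q$ and one of $X,Y$ equals $q$, which is absurd.
Hence $|\omega_H|\geq q$ for some $H$.
By \eqref{moments}, all other coset sums vanish and $\omega_H=q$.
\end{proof}

\section{Cycle types for four values}\label{CASES}

In this section, $\ws=\{A,B,C,D\}$ has four elements.
We devote one proposition to each cycle type of a nonidentity permutation $\tau$.
In all of them $p\geq5$, by Lemma \ref{order}.

\begin{proposition}[{\bf A $4$-cycle}]\label{four}
The permutation $\tau$ is not a $4$-cycle.
\end{proposition}

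\begin{proof}
Otherwise all coset sums would be equal, contrary to Lemma \ref{cosets}.
\end{proof}

\begin{proposition}[{\bf A $3$-cycle}]\label{threeone}
The permutation $\tau$ is not of the form $(A)(B\,C\,D)$.
\end{proposition}

\begin{proof}
Suppose that it is.
The coset sums are $3A$ and $B+C+D$, and $3\nmid q$.
By Lemma \ref{cosets}, we have $A=0$ and $B+C+D=q$, and each of $B,C,D$ occurs just once.
Then $\ip{f_1}{f_\lambda}=0$ says that $BC+CD+DB=0$.
Squaring this gives
\[
(BC)^2+(CD)^2+(DB)^2+2qBCD=0,
\]
so the integer $BCD$ is negative.
By Lemma \ref{product}, the negative number $\ip{f_1f_\lambda}{f_{\lambda^2}}=3BCD/q^2$ must be $-1$.
This contradicts $3\nmid q$.
\end{proof}

\begin{proposition}[{\bf Two disjoint transpositions}]\label{twotwo}
If $\tau=(A\,B)(C\,D)$, then $q=5$ and $s\equiv3\pmod4$.
\end{proposition}

\begin{proof}
Here $\lambda=-1$.
By Lemma \ref{cosets}, we may assume that $A+B=q$ and $D=-C$, that $A$ and $B$ occur once each, and that $C$ and $D$ occur $(q-3)/2$ times each.
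The relation $\ip{f_1}{f_{-1}}=0$ becomes
\[
2AB=(q-3)C^2,
\]
where $C^2=-CD$ is a positive integer.
By Lemma \ref{product},
\[
\ip{f_1f_{-1}}{f_1}=\frac{AB(A+B)}{q^2}=\frac{AB}{q}
\]
is an integer.
Since $q$ is prime to $q-3$, it follows that $q\mid C^2$.
Thus
\[
q(q-3)\leq2AB\leq\frac{(A+B)^2}{2}=\frac{q^2}2,
\]
so $q\leq6$, and hence $q=5$.
The exponent $s$ is odd, and $s\not\equiv1\pmod4$ because $\lambda\neq1$.
\end{proof}

\begin{proposition}[{\bf One transposition}]\label{transposition}
The permutation $\tau$ is not of the form $(A)(B)(C\,D)$.
\end{proposition}

Suppose that it is.
Then $\lambda=-1$, the values $C$ and $D$ are irrational, and $A$ and $B$ are integers.
Also $|A|,|B|<q$, since $\sum_uW_u^2=q^2$ and $C\neq0$.
Write $f=f_1$ and $g=f_{-1}$.
By \eqref{galois}, the values of the pair $(f,g)$ are
\begin{equation}\label{points}
(A,A),\qquad(B,B),\qquad(C,D),\qquad(D,C).
\end{equation}
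The last two occur equally often, since $u\mapsto-u$ exchanges them.
Put $h=f(f-g)$ and
\[
V_t=\ip{f^2}{f_t},\qquad U_t=\ip{fg}{f_t},\qquad R_t=\ip h{f_t}=V_t-U_t.
\]
By Lemma \ref{product} and \eqref{parseval}, these are integers satisfying
\begin{gather}
V_t\geq0,\qquad U_t\geq-1,\qquad V_1\geq2,\qquad U_1,U_{-1}\geq0,\label{bounds}\\
\sum_tV_t=q,\qquad\sum_tU_t=0.\label{totals}
\end{gather}
We reach a contradiction in four steps.

\begin{step}
For every $t\neq\pm1$, we have
\begin{equation}\label{key}
U_tq^2+R_tq(A+B)+\bigl(q-(q-1)R_t\bigr)AB=0.
\end{equation}
\end{step}

\begin{proof}
There are real numbers $\alpha$ and $\beta$ such that
\begin{equation}\label{conic}
(f-A)(f-B)=(f-g)(\alpha f+\beta).
\end{equation}
Indeed, both sides vanish at the first two pairs in \eqref{points}, and the last two pairs merely prescribe the values of $\alpha x+\beta$ at $x=C$ and $x=D$.
Summing \eqref{conic} over $\Ku$ with Lemma \ref{basis} gives
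\begin{equation}\label{alpha}
q^2-q(A+B)+(q-1)AB=\alpha q^2.
\end{equation}
For $t\neq\pm1$, the function $f_t$ is orthogonal to $f$ and $g$, and $\ip1{f_t}=1/q$.
So the inner product of \eqref{conic} with $f_t$ reads $V_t+AB/q=\alpha R_t$.
Eliminating $\alpha$ gives \eqref{key}.
\end{proof}

\begin{step}
We have $AB=0$.
\end{step}

\begin{proof}
By \eqref{bounds} and \eqref{totals}, and since $q\geq5$,
\[
\sum_{t\neq\pm1}(V_t+U_t)\leq q-2<2(q-3).
\]
The sum has $q-3$ terms, so $V_t+U_t\leq1$ for some $t\neq\pm1$.
For this $t$, the bounds \eqref{bounds} give $0\leq V_t\leq2$ and $|U_t|\leq1$, so $|R_t|\leq3<p$.

If $AB\neq0$, then Lemma \ref{valuation} applied to \eqref{key} shows that $p\mid R_t$, so $R_t=0$.
Then $U_t=V_t$, and $0\leq 2V_t\leq1$ makes both zero.
Now \eqref{key} says that $qAB=0$, a contradiction.
\end{proof}

From here on, we name the rational values so that $A=0$.

\begin{step}\label{twovalues}
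The number $r=q/B$ is a power of $p$ greater than $1$, and $R_t\in\{0,r\}$ for every $t\neq\pm1$.
\end{step}

\begin{proof}
Equation \eqref{key} has become $R_t=-rU_t$, or equivalently
\begin{equation}\label{line}
V_t=(1-r)U_t\qquad(t\neq\pm1).
\end{equation}
The $U_t$ are not all zero, because $fg$ takes the value $CD\neq0$.
By \eqref{bounds} and \eqref{totals}, some $t\neq\pm1$ therefore has $U_t=-1$.
For this $t$, \eqref{line} shows that $r=V_t+1$ is a positive integer.
It divides $q=rB$, and it exceeds $1$ because $|B|<q$.
Now \eqref{bounds} and \eqref{line} force $U_t\in\{0,-1\}$, and so $R_t\in\{0,r\}$, for every $t\neq\pm1$.
\end{proof}

\begin{step}
The value $C$ is rational, which is the desired contradiction.
\end{step}

\begin{proof}
Consider the integers $E=C+D$ and $\Delta=(C-D)^2$, and let $N$ be the number of $u\in\Ku$ with $W_u=C$.
The function $h$ vanishes at the first two pairs in \eqref{points}, and equals $C(C-D)$ and $D(D-C)$ at the last two.
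Since $\sum_uh(u)=q^2$ by Lemma \ref{basis}, we have $N\Delta=q^2$.
So $\Delta$ is a power of $p$, and $N/q^2=1/\Delta$ gives
\begin{align*}
R_1&=\ip hf=(C-D)(C^2-D^2)/\Delta=E,\\
R_{-1}&=\ip hg=(C-D)(CD-DC)/\Delta=0,\\
\sum_tR_t^2&=\ip hh=C^2+D^2=(\Delta+E^2)/2.
\end{align*}
Also $\sum_tR_t=q$ by \eqref{totals}.
By Step \ref{twovalues}, $\sum_{t\neq\pm1}R_t^2=r\sum_{t\neq\pm1}R_t$, that is,
\begin{equation}\label{first}
\Delta-E^2=2r(q-E).
\end{equation}

Next, $\alpha=1-1/r$ by \eqref{alpha}.
Adding the instances of \eqref{conic} at $(C,D)$ and $(D,C)$ gives $(\Delta+E^2)/2-BE=(1-1/r)\Delta$.
Multiplying by $r$ and using \eqref{first}, we obtain
\begin{equation}\label{second}
\Delta-qE=r(\Delta-E^2)/2=r^2(q-E).
\end{equation}
Subtracting \eqref{second} from \eqref{first} leaves $E(q-E)=(2r-r^2)(q-E)$.
Here $E\neq q$, because the left side of \eqref{first} is $-4CD\neq0$.
Hence $E=2r-r^2$, and \eqref{first} becomes
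\[
\Delta+2r^3=r^4+2rq.
\]

Each of $\Delta$, $r^3$, $r^4$, and $rq$ is a power of $p$, and $p\geq5$, so neither addition involves a carry in base $p$.
Each side thus has exactly one odd digit, and comparing the positions of these digits gives $\Delta=r^4$.
Therefore $C=(E\pm r^2)/2$ is rational.
This completes the proof of Proposition \ref{transposition}.
\end{proof}

It remains to assemble the cases.

\begin{proof}[Proof of Theorem \ref{main}]
If the spectrum is not rational, then $\tau$ is not the identity.
By Propositions \ref{four}, \ref{threeone}, and \ref{transposition}, it is a product of two disjoint transpositions, so $K=\F_5$ and $s\equiv3\pmod4$ by Proposition \ref{twotwo}.

For this field and exponent, $x^s=x^3$ on $K$ and $\lambda=-1$.
Direct evaluation gives $W_1=3+\zeta+\zeta^{-1}=(5+\sqrt5)/2$ and $W_2=1+2(\zeta+\zeta^{-1})=\sqrt5$.
By \eqref{galois}, the other two values are their conjugates $W_{-1}=(5-\sqrt5)/2$ and $W_{-2}=-\sqrt5$.
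\end{proof}

\end{document}
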